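\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\ola}{\overline{\lambda}}
\newcommand{\mcn}{\mathcal N}
\newcommand{\mcq}{\mathcal Q}
\newcommand{\mcw}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}

\begin{document}
\title[A Weyl law for negative eigenvalues]{A Weyl Law for the Negative Eigenvalues of
Schr\"odinger Operators on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

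\begin{abstract}
We find the leading term, as $E\to0$, of the number of eigenvalues below $-E$ of a
Schr\"odinger operator with a slowly decaying potential on an asymptotically hyperbolic
manifold. It is a universal multiple, involving Euler's constant, of the volume of a region
bounded by the last zeros of a family of ordinary differential equations. Earlier work of
S\'a Barreto and Wang determined an iterated logarithm of this number up to a bounded error.
Our result covers all bounded radial potentials that tend to zero and produce infinitely many
eigenvalues, as well as potentials whose leading coefficient varies along the boundary. We
also prove a formula with a power saving remainder, which is optimal for radial potentials in
dimension at least three.
\end{abstract}
\maketitle

\section{Introduction}

An attractive potential that decays slowly enough on a complete non-compact manifold creates
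infinitely many eigenvalues below the essential spectrum. The question studied here is how
fast they accumulate at its bottom.

In Euclidean space, for regular potentials that decay more slowly than $|z|^{-2}$, the number
of eigenvalues below $-E$ is asymptotic to the normalized phase space volume of
$\{|\xi|^2+V<-E\}$; see Rozenblum \cite{Roz}. For inverse square decay it grows at most like
$\log E^{-1}$, and the coefficient was found by Kirsch and Simon \cite{KS} and by Hassell and
Marshall \cite{HM}.

Much less is known for hyperbolic ends. Akutagawa and Kumura \cite{AK} gave conditions for the
discrete spectrum to be finite or infinite. S\'a Barreto and Wang \cite{SW} treated the
critical rates of decay and estimated iterated logarithms of the counting function. Their
estimates, recalled in \eqref{SW1} and \eqref{SW2} below, are the best we know of. Two
neighboring problems should also be mentioned. Sobolev and Solomyak \cite{SS} studied the
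large coupling limit on homogeneous metric trees, and for power-like potentials they found the
asymptotics of the logarithm of the counting function. Braverman, Dai and Yan \cite{BDY}
showed that the phase space formula fails on hyperbolic space for certain slowly
\emph{growing} potentials.

Let $X$ be a compact $C^\infty$ manifold of dimension $n+1\ge2$ with boundary $Y$, and let $g$
be an asymptotically hyperbolic metric on its interior $\mathring X$. Each metric $h_0$ in the
conformal class that $g$ induces on $Y$ determines a boundary defining function $x=e^{-\rho}$
and a collar in which
\begin{equation}\label{metric}
g=d\rho^2+e^{2\rho}h(e^{-\rho}),\qquad (\rho,y)\in[\rho_0,\infty)\times Y,
\end{equation}
where $h(x)$ is a family of metrics on $Y$, smooth up to $x=0$, and $h(0)=h_0$; see \cite{Gr}.
We fix $h_0$ and $\rho_0\ge1$. We write $dy$, $|Q|$ and $d(y,y')$ for the measure, volume and
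distance of $h_0$. Let $\Delta_g\ge0$ be the Laplacian, let $V$ be a bounded real Borel
function on $\mathring X$ such that
\[
\nu(\rho):=\sup\{|V(t,y)|:\ t\ge\rho,\ y\in Y\}\longrightarrow0\quad\text{as }\rho\to\infty,
\]
and set
\[
H=\Delta_g-\frac{n^2}4+V .
\]
For $E\ge 0$, $N_E(\cdot)$ denotes the number of eigenvalues in $(-\infty,-E)$, with
multiplicity.

The results of \cite{SW} concern a constant $c$ and an $\eps>0$. If
$V=-c\rho^{-\alpha}(1+o((\log\rho)^{-\eps}))$, where either $0<\alpha<2$ and $c>0$, or
$\alpha=2$ and $c>\frac14$, then
\begin{equation}\label{SW1}
\log\log N_E(H)=\frac1\alpha\log E^{-1}+O(1)\quad\text{as }E\to0 .
\end{equation}
Let $\log_{(j)}$ be the $j$-fold logarithm, $G_0=\rho^{-2}$ and
$G_j=(\rho\log\rho\cdots\log_{(j)}\rho)^{-2}$. If $\ell\ge1$, $c>\frac14$ and
$V=-\frac14\sum_{j=0}^{\ell-1}G_j-cG_\ell\,(1+O((\log\rho)^{-\eps}))$, then
\begin{equation}\label{SW2}
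\log_{(\ell+2)}N_E(H)=\log_{(\ell+1)}E^{-1}+O(1).
\end{equation}
The authors point out that their method does not allow $c$ to depend on $y$, and that it does
not detect the geometry of the boundary.

We shall determine $N_E(H)$ itself, up to a factor $1+o(1)$. For $E>0$ and $y\in Y$ the
equation
\begin{equation}\label{ODE}
-u''+V(\rho,y)u=-Eu
\end{equation}
has a nontrivial solution that is square integrable at infinity, unique up to a factor. Let
$r_E(y)$ be its \emph{last zero} in $(\rho_0,\infty)$, and put $r_E(y)=\rho_0$ if there is
none. Define
\[
R_E=\sup_{y\in Y} r_E(y),\qquad
A(E)=\log\frac1E+\int_{\{\rho\ge\rho_0:\ \nu(\rho)>E/2\}}\sqrt{\nu(\rho)}\,d\rho,\qquad
\Gamma_n=\frac{\omega_n}{(\pi e^{\gamma})^n},
\]
where $\omega_n$ is the volume of the unit ball of $\mathbb R^n$ and $\gamma$ is Euler's
constant.

\begin{theorem}\label{T1}
Suppose that one of the following holds, with a constant $C_0$ independent of $\rho,y,y'$:
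\begin{enumerate}
\item[\rm(V1)] $|V(\rho,y)-V(\rho,y')|\le C_0e^{-\rho}$, and $N_0(H)=\infty$;
\item[\rm(V2)] $|V(\rho,y)-V(\rho,y')|\le C_0\big(d(y,y')^\theta+e^{-\rho}\big)$ for some
$\theta\in(0,1]$, and $A(E)=o(R_E)$ as $E\to0$.
\end{enumerate}
Then, as $E\to0$, we have $R_E\to\infty$, $\log N_E(H)\sim nR_E$, and, for some $\kappa>0$,
\begin{equation}\label{main}
N_E(H)=\Gamma_n\int_Y e^{n r_E(y)}\,dy\ \Big(1+O\big(\nu(R_E/4)+e^{-\kappa R_E}\big)\Big).
\end{equation}
In particular $N_E(H)\sim n\Gamma_n\vol_g(\Omega_E)$, where
$\Omega_E=\mathring X\setminus\{(\rho,y):\rho\ge r_E(y)\}$.
\end{theorem}

Condition (V1) requires no sign, no rate of decay and no regularity in $\rho$. The condition
$A(E)=o(R_E)$ in (V2) holds at each of the rates of decay in \eqref{SW1} and \eqref{SW2}, as
we check in Section \ref{proof34}. We do not know whether it can be dropped.

A less explicit main term gives a much smaller error. Let $L_{y,\la}$ be the Dirichlet
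realization of $-\partial_\rho^2+\la^2e^{-2\rho}+V(\rho,y)$ on $(\rho_0,\infty)$, and let
\[
\mcw(E)=(2\pi)^{-n}\int_{T^*Y}N_E(L_{y,|\xi|})\,dy\,d\xi .
\]

\begin{theorem}\label{T2}
Under {\rm(V1)},
\begin{equation}\label{rem1}
N_E(H)=\mcw(E)+O\big(N_E(H)^{1-1/n}+\log N_E(H)\big).
\end{equation}
If $n\ge2$, then $O$ cannot be replaced by $o$ for any radial potential on $\mathbb H^{n+1}$
with $N_0(H)=\infty$. Under {\rm(V2)},
\begin{equation}\label{rem2}
N_E(H)=\mcw(E)+O\big(N_E(H)^{1-\kappa}\big)\quad\text{for every }\kappa<\frac{\theta}{n(1+\theta)} .
\end{equation}
\end{theorem}

The next result shows that the bounded terms in \eqref{SW1} and \eqref{SW2} converge, and gives
their limits, under weaker hypotheses. For $c>\frac14$ put $\mu(c)=(c-\frac14)^{1/2}$, and let
$z(c)$ be the largest positive zero of the modified Bessel function $K_{i\mu(c)}$. Remainders
in expansions of $V$ are uniform in $y$ and need only be measurable.

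\begin{theorem}\label{T3}
Let $c$ be a continuous real function on $Y$, and let $c_*=\max c$.
\begin{enumerate}[1.]
\item If $V=-(c(y)+o(1))\rho^{-\alpha}$, $0<\alpha<2$ and $c_*>0$, then
$\log N_E(H)\sim n(c_*/E)^{1/\alpha}$.
\item If $V=-(c(y)+o(1))\rho^{-2}$ and $c_*>\frac14$, then
$\log N_E(H)\sim n\,z(c_*)E^{-1/2}$.
\item If $V=-\frac14\sum_{j=0}^{\ell-1}G_j-(c(y)+o(1))G_\ell$, $\ell\ge1$ and $c_*>\frac14$, then
\[
\log_{(\ell+2)}N_E(H)=\log_{(\ell+1)}\big(E^{-1/2}\big)-\frac{\pi}{\mu(c_*)}+o(1).
\]
\end{enumerate}
\end{theorem}

For power decay, one more term in the expansion of $V$ determines the leading term of $N_E(H)$.
Put $F(E,c)=z(c)E^{-1/2}$ if $\alpha=2$. If $0<\alpha<2$, put
\begin{equation}\label{defF}
F(E,c)=T\Big(1+\sum_{1\le j\le 3/(2-\alpha)}b_j\delta^j\Big),\qquad
T=\Big(\frac cE\Big)^{1/\alpha},\quad \delta=(\alpha ET^2)^{-1/3}.
\end{equation}
The numbers $b_j=b_j(\alpha)$ are given by a recursion in Appendix \ref{appA}. The first two are
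$b_1=-\fa$ and $b_2=(\alpha+1)\fa^2/10$, where $-\fa=-2.338\ldots$ is the largest zero of the
Airy function $\Ai$.

\begin{theorem}\label{T4}
Let $0<\alpha\le2$. Let $c$ be H\"older continuous on $Y$, with $\min c>0$ if $\alpha<2$ and
$\min c>\frac14$ if $\alpha=2$. Let $\beta$ be continuous on $Y$, and suppose that
\[
V(\rho,y)=-c(y)\big(\rho-\beta(y)\big)^{-\alpha}+o(\rho^{-\alpha-1})\quad\text{as }\rho\to\infty .
\]
Then, with $h_V=e^{2\beta}h_0$,
\[
N_E(H)\sim\Gamma_n\int_Ye^{nF(E,c(y))}\,d\vol_{h_V}(y)\quad\text{as }E\to0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{T4}:
\begin{enumerate}[1.]
\item If $c$ is constant, then $N_E(H)\sim\Gamma_n\vol(Y,h_V)\,e^{nF(E,c)}$. For $\alpha=1$
this reads
\[
N_E(H)\sim\Gamma_n\vol(Y,h_V)\exp\bigg[n\bigg(\frac cE-\frac{\fa\,c^{1/3}}{E^{2/3}}
+\frac{\fa^2}{5(cE)^{1/3}}+\frac{3\fa^3-30}{175\,c}\bigg)\bigg].
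\]
\item If $c\in C^2(Y)$ attains its maximum $c_*$ exactly at $y_1,\dots,y_k$, and these critical
points are nondegenerate, then
\[
N_E(H)\sim\Gamma_n\Big(\frac{2\pi}{n\,\partial_cF(E,c_*)}\Big)^{n/2}e^{nF(E,c_*)}
\sum_{j=1}^k|\det c''(y_j)|^{-1/2},
\]
where the determinants are taken in bases orthonormal for $h_V$.
\end{enumerate}
\end{corollary}

If $h_0$ is replaced by $e^{2f}h_0$, then $\rho$ becomes $\rho-f+O(e^{-\rho})$ and $\beta$
becomes $\beta-f$, so $h_V$ does not change. Thus the potential singles out a metric in the
conformal class at infinity, and for constant $c$ the spectrum determines the volume of that
metric.

The Euclidean phase space formula is false here. For $V=-c\rho^{-\alpha}$ and
$T=(c/E)^{1/\alpha}$, the shell $T-2<\rho<T-1$ alone contributes at least $E^Ce^{nT}$ to the
volume of $\{|\xi|_g^2+V<-E\}$, while $T-F(E,c)$ grows like a power of $E^{-1}$. The ratio of
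$N_E(H)$ to that volume therefore vanishes faster than every power of $E$.

\subsection{The Plan of the Proofs}
Like \cite{SW}, we use bracketing and separation of variables to pass to operators on a
half-line, which we study by Sturm theory. In Section \ref{bracket} we also cut the boundary,
into cells that are exponentially small in $R_E$. This leads to $\mcw(E)$, a Weyl expression
with an operator-valued symbol; see \cite{Iv} for such expressions in other problems.

The two main steps are in Section \ref{model}. Proposition \ref{wall} shows that, for counting
eigenvalues, the barrier $\la^2e^{-2\rho}$ can be replaced by a Dirichlet condition at
$\rho=\log(\la/2)+\gamma+o(1)$. A boundary mode of frequency $\la$ thus contributes when
$\la<(2e^{-\gamma}+o(1))e^{r_E}$, and almost all such modes contribute exactly once. This
explains the constant $\Gamma_n$. Proposition \ref{stable} shows that the errors made in
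bracketing hardly move these threshold frequencies. The theorems are proved in Section
\ref{proofs}. The computation of $r_E$ for explicit potentials and the construction of the cells
are in the appendices.

\section{The Spectrum of $H$ and of Operators on a Half-Line}

The essential spectrum of $\Delta_g$ is $[n^2/4,\infty)$ \cite{Ma}, and $V$ is a relatively
compact perturbation, so $\sigma_{ess}(H)=[0,\infty)$; see \cite[Section 2]{SW}. The
\emph{index} of a quadratic form is the largest dimension of a subspace on which it is negative
definite. By the min-max principle, for $E>0$ the number $N_E(H)$ is the index of
\[
\fh[f]=\int\Big(|\nabla f|_g^2+\big(V+E-\tfrac{n^2}4\big)|f|^2\Big)\,d\vol_g,\qquad
f\in C_c^\infty(\mathring X).
\]

Let $P$ be bounded and real on $[r,\infty)$, with $\liminf_{\rho\to\infty}P>0$. We write
$\ind(P;r)$ for the index of $\int_r^\infty(|u'|^2+P|u|^2)$ on $H^1_0(r,\infty)$. We use the
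following facts from Sturm theory; see \cite{GST} and \cite[Chapter XIII]{RS}. Solutions are
taken to be real and nontrivial.
\begin{enumerate}
\item[(S1)] $\ind(P;r)$ is finite. It equals the number of zeros in $(r,\infty)$ of the solution
of $u''=Pu$ with $u(r)=0$. It also equals the number of zeros in $(r,\infty)$ of the solution
that is square integrable at infinity.
\item[(S2)] If $P\ge-k^2$, $k>0$, between two zeros of a solution, then they are at least $\pi/k$
apart.
\item[(S3)] If $P\ge-k^2$ and $r'>r$, then $0\le\ind(P;r)-\ind(P;r')\le1+k(r'-r)/\pi$.
\end{enumerate}
The third follows from the first two. By (S1), for $r\ge\rho_0$,
\begin{equation}\label{var}
r_E(y)>r\iff\ind(V(\cdot,y)+E;r)\ge1 .
\end{equation}
Hence $r_E(y)$ does not decrease when $E$ or $V$ decreases, and $R_E<\infty$. An index can be
computed from a countable family of test functions, so $r_E$, and the thresholds $\la_k$ defined
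below, are Borel functions of $y$.

\begin{lemma}\label{gron}
Let $u''=Pu+f$ on $[\rho_1,\infty)$, where $|P|\le m^2$ and $m$ is a positive nonincreasing
function. Then $\Phi=m|u|+|u'|$ satisfies
\[
\Phi(\rho)\le\Phi(\rho_1)e^{\int_{\rho_1}^\rho m}+\int_{\rho_1}^\rho|f(t)|e^{\int_t^\rho m}\,dt .
\]
\end{lemma}
\begin{proof}
Since $m$ is nonincreasing, $m(\rho)|u(\rho)|\le m(\rho_1)|u(\rho_1)|+\int_{\rho_1}^\rho m|u'|$.
Also $|u'(\rho)|\le|u'(\rho_1)|+\int_{\rho_1}^\rho(m^2|u|+|f|)$. Adding these gives
$\Phi(\rho)\le\Phi(\rho_1)+\int_{\rho_1}^\rho(m\Phi+|f|)$, and Gronwall's inequality applies.
\end{proof}

Constants may depend on $g$, $h_0$, $\rho_0$ and $V$. They do not depend on $E$, $y$, $\la$, or
on the parameters $t$, $\eta$ and $M$ introduced below.

\section{Dirichlet--Neumann Bracketing Along the Boundary}\label{bracket}

\subsection{The Model Operators}
Given $K\ge1$, $y\in Y$, $E>0$ and $0\le\eta\le E/4$, define for $\la\ge0$ and $-1\le t\le1$
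\begin{equation}\label{Pt}
P_{t,\la}(\rho)=\la^2e^{-2\rho}\exp(tKe^{-\rho})+V(\rho,y)+E+t(Ke^{-\rho}+\eta),\qquad
J_t(\la)=\ind(P_{t,\la};\rho_0).
\end{equation}
The function $J_t(\la)$ is finite and nonincreasing in both $t$ and $\la$. It is lower
semicontinuous in $\la$, and it vanishes for large $\la$ because $P_{t,\la}$ is then positive.
So there are thresholds $\la_{1,t}\ge\la_{2,t}\ge\dots\ge0$, exactly $J_t(0)$ of them nonzero,
such that
\begin{equation}\label{thresh}
J_t(\la)=\#\{k:\ \la_{k,t}>\la\},\qquad\la\ge0 .
\end{equation}
We denote the thresholds for $t=1,0,-1$ by $\ula_k(y)\le\la_k(y)\le\ola_k(y)$, respectively. As
$J_0(\la)=N_E(L_{y,\la})$,
\begin{equation}\label{Wsum}
\mcw(E)=w_n\int_Y\sum_k\la_k(y)^n\,dy,\qquad w_n=\frac{\omega_n}{(2\pi)^n}.
\end{equation}

For a Lipschitz domain $Q\subset Y$ and $\bullet=D,N$, let $\mcn_Q^\bullet(\la)$ be the number of
Dirichlet or Neumann eigenvalues of $\Delta_{h_0}$ on $Q$ that are strictly less than $\la^2$.
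We allow $Q=Y$, with no boundary condition. Partitions are understood up to sets of measure zero.

\begin{prop}\label{DN}
Given $C_0$, there are constants $K$ and $C$ with the following property. Let $E>0$ and
$0\le\eta\le E/4$. Let $\mcq$ be a finite partition of $Y$ into Lipschitz domains, and let
$y_Q\in\overline Q$ be points such that
\[
|V(\rho,y)-V(\rho,y_Q)|\le\eta+C_0e^{-\rho}\qquad(y\in Q\in\mcq,\ \rho\ge\rho_0).
\]
Then
\[
\sum_{Q\in\mcq}\sum_k\mcn_Q^D\big(\ula_k(y_Q)\big)\ \le\ N_E(H)\ \le\
C+\sum_{Q\in\mcq}\sum_k\mcn_Q^N\big(\ola_k(y_Q)\big).
\]
\end{prop}
\begin{proof}
Let $X_\infty=(\rho_0,\infty)\times Y$. Fix smooth real functions with $\chi_0^2+\chi_1^2=1$,
where $\chi_0$ has compact support in $\mathring X$ and $\chi_1$ is supported in $X_\infty$. The
IMS localization formula states that
\[
\fh[f]=\fh'[\chi_0f]+\fh'[\chi_1f],\qquad
\fh'[f]:=\fh[f]-\int\big(|\nabla\chi_0|^2+|\nabla\chi_1|^2\big)|f|^2\,d\vol_g .
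\]
On functions supported in a fixed compact set, the index of $\fh'$ is bounded independently of
$E>0$. Hence $N_E(H)$ is at least the index of $\fh$ on $C_c^\infty(X_\infty)$, and at most $C$
plus the index of $\fh'$ on $C_c^\infty(X_\infty)$.

On $X_\infty$ write $d\vol_g=e^{n\rho}j\,d\rho\,dy$, where $j>0$ is smooth in $(x,y)$ up to
$x=0$ and equals $1$ there. Let $\phi=e^{-n\rho/2}j^{-1/2}$. Since
$\Delta_g=-\partial_\rho^2-(n+\partial_\rho\log j)\partial_\rho+e^{-2\rho}\Delta_{h(x)}$, we have
$\phi^{-1}\Delta_g\phi=n^2/4+O(e^{-\rho})$. Putting $f=\phi u$ and integrating by parts, we find
that both $\fh[f]$ and $\fh'[f]$ have the form
\[
\int_{X_\infty}\Big(|\partial_\rho u|^2+e^{-2\rho}|d_yu|^2_{h(x)}
+\big(V+E+O(e^{-\rho})\big)|u|^2\Big)\,d\rho\,dy .
\]
Recall that $h(x)=h_0+O(x)$. If $K$ is large enough, then over $(\rho_0,\infty)\times Q$ the
integrand lies between the values at $t=-1$ and $t=1$ of
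\[
|\partial_\rho u|^2+e^{-2\rho}\exp(tKe^{-\rho})|d_yu|_{h_0}^2
+\big(V(\rho,y_Q)+E+t(Ke^{-\rho}+\eta)\big)|u|^2 .
\]
For the lower bound take $t=1$ and impose Dirichlet conditions on each
$(\rho_0,\infty)\times\partial Q$. For the upper bound take $t=-1$ and impose Neumann conditions
there. Expand in the eigenfunctions of $Q$, whose eigenvalues we call $\zeta_i$. By
\eqref{thresh}, the index of the form on $(\rho_0,\infty)\times Q$ is
$\sum_iJ_t(\sqrt{\zeta_i})=\sum_k\mcn_Q^\bullet(\la_{k,t})$.
\end{proof}

\subsection{The Eigenvalues of the Cells}
For $\mcq=\{Y\}$ we use the sharp Weyl law on a closed manifold \cite{Ho}:
\begin{equation}\label{weyl}
\mcn_Y(\la)=w_n|Y|\la^n+O(1+\la^{n-1}).
\end{equation}
For small cells we use the following lemma, proved in Appendix \ref{appB}.

\begin{lemma}\label{cells}
For every integer $M\ge1$ there is a partition $\mcq_M$ of $Y$ into at most $CM^n$ Lipschitz
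domains $Q$, of diameter at most $C/M$ and volume at least $M^{-n}/C$, such that for $\la\ge0$
and $\bullet=D,N$,
\[
\big|\mcn_Q^\bullet(\la)-w_n|Q|\la^n\big|\le\frac CM\Big(\frac\la M\Big)^n
+C\Big(1+\frac\la M\Big)^{n-1}\log\Big(2+\frac\la M\Big).
\]
\end{lemma}

\section{The Asymptotic Behavior of the Thresholds}\label{model}

\subsection{The Exponential Barrier}
Let $a=\log2-\gamma=0.1159\ldots$. The next proof uses the classical observation that two
functions with a nonvanishing Wronskian have interlacing zeros; see \cite{KT}, where it is
attributed to Leighton.

\begin{prop}\label{wall}
There are absolute constants $\eps_0,C>0$ with the following property. Let $q$ be bounded and
real on $[\rho_0,\infty)$, with $\liminf_{\rho\to\infty}q>0$. Suppose that
\[
e^{\rho_0-s}\le\eps\le\eps_0\quad\text{and}\quad
|q(\rho)|\le\eps\max\big(1,e^{2(s-\rho)}\big)\ \text{ for }\rho\ge\rho_0 .
\]
Then
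\[
\ind(q;s-a+C\eps)\ \le\ \ind\big(q+e^{2(s-\rho)};\rho_0\big)\ \le\ \ind(q;s-a-C\eps).
\]
\end{prop}
\begin{proof}
Translate so that $s=0$. The left endpoint becomes $\rho_*\le\log\eps$, and we may assume
$\rho_*\le-2$. The function $\psi(\rho)=K_0(e^{-\rho})$ is positive and increasing, and solves
$\psi''=e^{-2\rho}\psi$. The standard expansions of $K_0$ \cite{Ol} give
\[
\psi\le Ce^{3\rho}\quad(\rho\le0),\qquad
\psi=\rho+a+O(e^{-\rho}),\quad\psi'=1+O(e^{-\rho})\quad(\rho\ge0).
\]
Let $u$ solve $u''=(e^{-2\rho}+q)u$ with $u(\rho_*)=0$ and $u'(\rho_*)>0$. The coefficient is
positive on $[\rho_*,0]$, so $u$ is positive, increasing and convex on $(\rho_*,0]$. Normalize it
by $u(-1)=\psi(-1)$. Convexity gives $u'(\rho_*)\le\psi(-1)$. From $(u'\psi-u\psi')'=qu\psi$ we
get
\[
\psi(-1)\big(u'(-1)-\psi'(-1)\big)=u'(\rho_*)\psi(\rho_*)+\int_{\rho_*}^{-1}qu\psi=O(\eps).
\]
On $[-1,\infty)$ we have $|q|\le e^2\eps\le\frac1{16}$ and
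$(u-\psi)''=(e^{-2\rho}+q)(u-\psi)+q\psi$. Lemma \ref{gron} with $m=e^{-\rho}+\frac14$ yields
\begin{equation}\label{upsi}
|u-\psi|\le C\eps e^{\rho/4},\qquad\rho\ge-1 .
\end{equation}
For $r\in[-1,0]$ let $v$ solve $v''=qv$ with $v(r)=0$ and $v'(r)=1$. The same lemma, with
$m=\frac14$, gives $|v-(\rho-r)|\le C\eps e^{\rho/4}$ for $\rho\ge r$.

The Wronskian $W=uv'-u'v$ satisfies $W(r)=u(r)$ and $W'=-e^{-2\rho}uv$. Moreover
$uv=(\rho-r)\psi+O(\eps e^{\rho/2})$. Therefore, uniformly for $\rho\ge r$,
\begin{align*}
W(\rho)&=\psi(r)-\int_r^\rho(t-r)\psi''(t)\,dt+O(\eps)=\psi(\rho)-(\rho-r)\psi'(\rho)+O(\eps)\\
&=r+a+\int_\rho^\infty(t-r)e^{-2t}\psi(t)\,dt+O(\eps).
\end{align*}
The last integral lies between $0$ and $Ce^{-\rho}$. Any zero $\rho>\rho_*$ of $u$ is positive,
and there \eqref{upsi} gives $\psi(0)\le C\eps e^{\rho/4}$, so $e^{-\rho}\le C\eps^4$. Hence, for
an absolute constant $C'$,
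\[
W\ge r+a-C'\eps\ \text{ on }[r,\infty),\qquad
W\le r+a+C'\eps\ \text{ at the zeros of $u$ in }(\rho_*,\infty).
\]

For small $\eps_0$ both numbers $-a\pm2C'\eps$ lie in $[-1,0]$. Take first $r=-a+2C'\eps$. Then
$uv'>0$ at every zero of $v$ in $[r,\infty)$. The sign of $v'$ alternates at these zeros, so $u$
vanishes between any two consecutive ones. Thus $u$ has at least as many zeros in $(r,\infty)$ as
$v$ has, and (S1) gives the first inequality.

Now take $r=-a-2C'\eps$. Then $u'v>0$ at every zero of $u$ in $(\rho_*,\infty)$, so $v$ vanishes
between any two consecutive ones. At the first of them $u'<0$, hence $v<0$, and so $v$ also
vanishes strictly between $r$ and that zero. This gives the second inequality.
\end{proof}

\begin{prop}\label{sums}
There are $R_0,E_0,C>0$ such that the following holds for $0<E\le E_0$, $y\in Y$ and
$R\ge\max(R_0,r_E(y))$. Put $\eps=\nu(R/4)+E+e^{-R/2}$. Then $J_0(0)\le CR$, and
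\begin{equation}\label{sumla}
\Big|\sum_k\la_k(y)^p-e^{p(r_E(y)+a)}\Big|\le C\eps\,e^{pr_E(y)}+CRe^{pR/2},\qquad1\le p\le n .
\end{equation}
If in addition $r_E(y)\ge R-1$, then $\la_1(y)\ge e^{R-2}$.
\end{prop}
\begin{proof}
Let $q=V(\cdot,y)+E$, and let $r_1>r_2>\cdots$ be the zeros in $(\rho_0,\infty)$ of the decaying
solution of \eqref{ODE}. Their number is $J_0(0)$ by (S1), and it is at most $CR$ by (S2).

Let $s\ge R/2$. For $\rho\ge R/4$ we have $|q|\le\eps$, and for $\rho\le R/4$ we have
$|q|\le C\le C\eps e^{2(s-\rho)}$. Also $e^{\rho_0-s}\le C\eps$. If $R_0$ is large and $E_0$ is
small, Proposition \ref{wall} and (S1) give
\[
\#\{k:r_k>s-a+C\eps\}\le J_0(e^s)\le\#\{k:r_k>s-a-C\eps\},\qquad s\ge R/2 .
\]
The choice $s=R-2$ proves the last assertion. For $s<R/2$ all three quantities are at most $CR$.
Since $\sum_k\la_k^p=\int_{\mathbb R}J_0(e^s)\,pe^{ps}\,ds$, we obtain
\[
\sum_k\la_k^p=(1+O(\eps))\sum_ke^{p(r_k+a)}+O(Re^{pR/2}).
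\]
The zeros below $R/4$ contribute $O(Re^{pR/4})$, which proves \eqref{sumla} when $r_E(y)<R/4$.
Otherwise $r_1=r_E(y)$, and by (S2) the zeros in $[R/4,\infty)$ are at least $\pi/\sqrt\eps$
apart. They contribute $e^{p(r_1+a)}(1+O(e^{-\pi/\sqrt\eps}))$, and \eqref{sumla} follows.
\end{proof}

\subsection{The Stability of the Thresholds}

\begin{prop}\label{stable}
For every $K\ge1$ there are $C_1,E_0>0$ with the following property. If $0<E\le E_0$,
$0\le\eta\le E/4$ and $\sigma:=C_1\eta e^{7A(E)}\le1$, then for all $y$ and $k$,
\[
\ola_k(y)\le(1+\sigma)\ula_k(y)+C_1,\qquad J_{-1}(0)\le J_0(0)+C_1 .
\]
\end{prop}
When $\eta=0$ we have $\sigma=0$, whatever the size of $A(E)$.
\begin{proof}
\emph{Step 1.} We claim that there is a constant $\la_*$ with the following property. If
$\la=e^s\ge\la_*$, $|t|\le1$, and $u\in H_0^1(\rho_0,\infty)$ is a real solution of
$u''=P_{t,\la}u$, then
\begin{equation}\label{weights}
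\int\big(e^{s-\rho}+e^{3(s-\rho)}\big)u^2\le CI,\qquad\int u^2\le Ce^{7A(E)}I,\qquad
\text{where }I=\int e^{2(s-\rho)}u^2 .
\end{equation}
Write $P_{t,\la}=Be^{2(s-\rho)}+q$ with $B=\exp(tKe^{-\rho})\in[e^{-K},e^K]$. Choose $\la_*$ and
$E_0$ so that $s\ge\rho_0$ and $|q|\le\frac1{16}$ on $[s,\infty)$. As $P_{t,\la}$ is uniformly
bounded on $[s,s+1]$,
\[
u(s)^2+u'(s)^2\le C\int_s^{s+1}\big(u^2+(u'')^2\big)\le CI .
\]
Lemma \ref{gron} with $m=e^{K+s-\rho}+\frac14$ gives $u^2\le CIe^{(\rho-s)/2}$ for $\rho\ge s$.
For $\rho\le s$ we have $e^{s-\rho}\le e^{2(s-\rho)}$. Hence $\int e^{s-\rho}u^2\le CI$. With
$\varphi=e^{(s-\rho)/2}$, Agmon's identity reads
\[
\int\big(((\varphi u)')^2+P_{t,\la}\varphi^2u^2\big)=\int(\varphi')^2u^2 .
\]
It implies $e^{-K}\int e^{3(s-\rho)}u^2\le(\frac14+\sup|q|)\int e^{s-\rho}u^2$, which completes
the first estimate.

For the second, let $A_0=A(E)-\log(1/E)$ and $\tau=\sup(\{\rho_0\}\cup\{\nu>E/2\})$, and put
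$\rho_2=\max(s,\tau,\log(8K/E))$. The function $\sqrt\nu+\sqrt{2E}$ is at most $3\sqrt\nu$ for
$\rho<\tau$ and at most $3\sqrt E$ for $\rho>\tau$. Therefore
\[
\int_s^{\rho_2}\big(\sqrt\nu+\sqrt{2E}\big)\le3A_0+C,\qquad\text{and so}\quad
\rho_2-s\le C(1+A_0)E^{-1/2}.
\]
Lemma \ref{gron} with $m=e^{K+s-\rho}+\sqrt Ke^{-\rho/2}+\sqrt\nu+\sqrt{2E}$ now gives
$u^2\le CE^{-1}e^{6A_0}I$ on $[s,\rho_2]$. On $(\rho_2,\infty)$ we have $P_{t,\la}\ge E/8$, so
$|u(\rho)|\le|u(\rho_2)|e^{-\sqrt{E/8}\,(\rho-\rho_2)}$ by the maximum principle. Consequently
\[
\int u^2\le I+CE^{-3/2}(1+A_0)e^{6A_0}I\le Ce^{7A(E)}I .
\]

\emph{Step 2.} Fix $k$ and $\la'\ge\la_*$, and let $\la(t)=\la'+(1-t)S$, with $S>0$ to be chosen.
Let $\Theta(t)$ be the $k$-th min-max value of the Dirichlet operator
$-\partial_\rho^2+P_{t,\la(t)}$. It is continuous on $[-1,1]$. The essential spectrum lies in
$[3E/4,\infty)$. So if $\Theta(t)=0$, then it is a simple isolated eigenvalue and $\Theta$ is
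differentiable at $t$. Let $u$ be the normalized eigenfunction and $e^s=\la(t)$. The
Feynman--Hellmann formula and \eqref{weights} give
\begin{align*}
\Theta'(t)&=\int\Big(Ke^{-\rho}\big(1+Be^{2(s-\rho)}\big)+\eta\Big)u^2
-\frac{2S}{\la(t)}\int Be^{2(s-\rho)}u^2\\
&\le\frac{2e^{-K}I}{\la(t)}\big(C_2+\sigma'\la(t)-S\big),\qquad\sigma'=C_2\eta e^{7A(E)},
\end{align*}
for some constant $C_2>0$. We require $C_1\ge6C_2$, so that $\sigma'\le\sigma/6\le\frac16$, and
take $S=3(C_2+\sigma'\la')$. Then $C_2+\sigma'\la(t)\le S/3+2\sigma'S<S$. Thus $\Theta'<0$ at
every zero of $\Theta$, and so $\Theta(-1)<0$ implies $\Theta(1)<0$. As $k$ is arbitrary,
\begin{equation}\label{homot}
J_{-1}\big((1+\sigma)\la'+6C_2\big)\le J_{-1}(\la'+2S)\le J_1(\la'),\qquad\la'\ge\la_* .
\end{equation}
For $\la'=\ula_k+\la_*$ the right side is less than $k$. Hence
$\ola_k\le(1+\sigma)\ula_k+2\la_*+6C_2$.

\emph{Step 3.} After increasing $C_1$, we may also apply \eqref{homot} with $K+1$ in place of
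$K$, and with $\la'$ equal to the corresponding $\la_*$. This gives a constant $\Lambda\ge1$ such
that $\ind(\widetilde P;\rho_0)\le J_0(0)$, where $\widetilde P$ is the potential
$P_{-1,\Lambda}$ formed with $K+1$. For $\rho\ge\rho_1:=\max(\rho_0,2\log\Lambda)$ we have
$\widetilde P-P_{-1,0}\le\Lambda^2e^{-2\rho}-e^{-\rho}\le0$. By (S3),
\[
J_{-1}(0)\le C+\ind(P_{-1,0};\rho_1)\le C+\ind(\widetilde P;\rho_1)\le C+J_0(0).
\]
Increasing $C_1$ once more finishes the proof.
\end{proof}

\section{The Asymptotic Behavior of $N_E(H)$}\label{proofs}

\subsection{The Proof of Theorems \ref{T1} and \ref{T2}}
Fix $K$ as in Proposition \ref{DN}, let $E$ be small, and put $R=\max(R_0,R_E)$. Let
$\la_k^\sharp$ stand for either $\ula_k$ or $\ola_k$. Suppose that $\sigma\le1$. By Propositions
\ref{sums} and \ref{stable}, at most $CR$ of the $\ola_k$ are nonzero, and
$|\la_k^\sharp-\la_k|\le\sigma\la_k+C_1$. With \eqref{sumla} this gives, uniformly in $y$,
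\begin{equation}\label{both}
\sum_k(\la_k^\sharp)^p\le Ce^{pR}\quad(1\le p\le n),\qquad
\Big|\sum_k(\la_k^\sharp)^n-\sum_k\la_k^n\Big|\le C\big(\sigma e^{nR}+e^{(n-1)R}+R\big).
\end{equation}

\smallskip
\emph{The case {\rm(V1)}.} Take $\mcq=\{Y\}$ and $\eta=0$. Proposition \ref{DN}, \eqref{weyl} and
\eqref{both} give, uniformly in $y\in Y$,
\begin{equation}\label{rad}
N_E(H)=w_n|Y|\sum_k\la_k(y)^n+O\big(e^{(n-1)R}+R\big).
\end{equation}
In particular $N_E(H)\le Ce^{nR}$. Since $N_0(H)=\infty$, it follows that $R_E\to\infty$, and
$R=R_E$ for small $E$. Choosing $y$ with $r_E(y)\ge R-1$ shows that $N_E(H)\ge e^{nR}/C$.
Averaging \eqref{rad} over $y$ and using \eqref{Wsum} proves \eqref{rem1}.

\smallskip
\emph{The case {\rm(V2)}.} Here $\log(1/E)\le A(E)=o(R_E)$, so again $R=R_E\to\infty$. Fix
$0<\vartheta<1$, and use the partition $\mcq_M$ with $M=\lceil e^{\vartheta R}\rceil$. The
hypothesis of Proposition \ref{DN} holds with $\eta=CM^{-\theta}$ for every choice of the points
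$y_Q$. For small $E$ we have $\eta\le E/4$ and $\sigma=e^{-\vartheta\theta R+o(R)}\le1$.

Choose one of the points $y_Q$ so that $r_E(y_Q)\ge R-1$. Then $\ula_1(y_Q)\ge e^R/C$. Keeping
only this term in the lower bound, Lemma \ref{cells} gives $N_E(H)\ge e^{n(1-\vartheta)R}/C$ for
small $E$. Since $\vartheta$ is arbitrary,
\begin{equation}\label{lower}
N_E(H)\ge e^{nR-o(R)} .
\end{equation}
Now let the points $y_Q$ be arbitrary. Apply Lemma \ref{cells} to each of the $O(M^nR)$ terms
with a nonzero threshold in Proposition \ref{DN}, and use \eqref{both}. The result is
\[
N_E(H)=w_n\sum_{Q}|Q|\sum_k\la_k(y_Q)^n+O\Big(e^{nR}\big(\sigma+M^{-1}+R^2Me^{-R}\big)\Big),
\]
uniformly in the $y_Q$. Averaging each $y_Q$ over its cell turns the main term into $\mcw(E)$.
With $\vartheta=1/(1+\theta)$ we get
\[
|N_E(H)-\mcw(E)|\le\exp\Big(\Big(n-\frac\theta{1+\theta}\Big)R+o(R)\Big).
\]
Together with $\mcw(E)\le Ce^{nR}$ and \eqref{lower}, this proves $\log N_E(H)\sim nR$ and
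\eqref{rem2}.

\smallskip
\emph{The formula \eqref{main}.} In both cases $E\le\nu(R/4)$ for small $E$. Otherwise $V+E>0$
for $\rho\ge R/4$, and \eqref{var} would give $R_E\le R/4$. Integrate \eqref{sumla} over $Y$ with
$p=n$, and note that $w_ne^{na}=\Gamma_n$. This gives
\[
\mcw(E)=\Gamma_n\Big(1+O\big(\nu(R/4)+e^{-R/2}\big)\Big)\int_Ye^{nr_E(y)}\,dy+O(Re^{nR/2}).
\]
Since $N_E(H)=e^{nR+o(R)}$, the last term and the remainders in \eqref{rem1} and \eqref{rem2} are
$O(e^{-\kappa R}N_E(H))$ for some $\kappa>0$. This proves \eqref{main}. By \eqref{metric},
$\vol_g(\Omega_E)=\frac1n\int_Ye^{nr_E}dy+O(e^{(n-1)R}+R)$, which gives the last statement of
Theorem \ref{T1}.

\smallskip
\emph{The optimality of \eqref{rem1}.} Let $n\ge2$, let $\rho$ be the distance to a point of
$\mathbb H^{n+1}$, and let $V=V(\rho)$. Then $h_0$ is one quarter of the round metric. Its
eigenvalues are $\zeta_l=4l(l+n-1)$, with multiplicities at least $l^{n-1}/C$. The operator $H$
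preserves the sector of spherical harmonics of degree $l$. The proof of Proposition \ref{DN}
shows that it has at least $J_1(\sqrt{\zeta_l})$ eigenvalues below $-E$ in that sector. Since
$\ula_1\ge e^{R_E}/C\to\infty$, every sector has a lowest eigenvalue $-E_l<0$. We have $E_l\to0$,
because the negative spectrum is discrete.

At $E=E_l$ we must have $J_1(\sqrt{\zeta_l})=0$. Hence $e^{R_E}\le Cl$ and $\mcw(E_l)\le Cl^n$.
So $N_E(H)$ jumps at $E_l$ by at least $\mcw(E_l)^{1-1/n}/C$. On the other hand, the negative
eigenvalues of $L_{y,\la}$ increase strictly with $\la$, so a given $-E<0$ is an eigenvalue for
only finitely many $\la$. By dominated convergence $\mcw$ is continuous. As
$N_E(H)\sim\mcw(E)$, the remainder cannot be $o(N_E(H)^{1-1/n})$. \qed

\subsection{The Proof of Theorems \ref{T3} and \ref{T4}}\label{proof34}
We need the last zero for the three explicit families of potentials. The following proposition
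is proved in Appendix \ref{appA}.

\begin{prop}\label{last}
Let $c$ be a constant, and let $r(E,c)$ be the last zero of the decaying solution of
$-u''+V_0u=-Eu$.
\begin{enumerate}[1.]
\item Let $V_0=-c\rho^{-\alpha}$ with $0<\alpha<2$ and $c>0$, and let $T$ and $\delta$ be as in
\eqref{defF}. For every integer $m\ge1$,
\[
r(E,c)=T\Big(1+\sum_{j=1}^mb_j\delta^j+O(\delta^{m+1})\Big)\quad\text{as }\delta\to0,
\]
with a constant depending only on $\alpha$ and $m$. In particular $r(E,c)=F(E,c)+o(1)$ as
$E\to0$, locally uniformly in $c$.
\item Let $V_0=-c\rho^{-2}$ with $c>\frac14$. Then $r(E,c)=z(c)E^{-1/2}$. The function $z$ is
smooth, $z'>0$, and $z(c)<\sqrt c$.
\item Let $V_0=-\frac14\sum_{j=0}^{\ell-1}G_j-cG_\ell$ for large $\rho$, with $\ell\ge1$ and
$c>\frac14$. Then
\[
\log_{(\ell+1)}r(E,c)=\log_{(\ell+1)}\big(E^{-1/2}\big)-\pi/\mu(c)+o(1)\quad\text{as }E\to0 .
\]
\end{enumerate}
\end{prop}

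\begin{proof}[Proof of Theorem \ref{T3}]
Given a small $\eps>0$, choose $c^\pm\in C^\infty(Y)$ with $\eps\le\pm(c^\pm-c)\le2\eps$. For
$\rho\ge\rho_1$ let $V^\pm$ be the relevant potential $V_0$, with $c^\pm(y)$ in place of $c$.
Elsewhere put $V^\pm=\mp\sup|V|$. If $\rho_1$ is large then $V^+\le V\le V^-$, so the
corresponding operators satisfy $N_E(H^-)\le N_E(H)\le N_E(H^+)$.

We check (V2) for $V^\pm$. These potentials are uniformly Lipschitz in $y$. By \eqref{var},
$R_E=r(E,\max c^\pm)$ for small $E$. In item 1 we have $\nu\le C\rho^{-\alpha}$, so
$A(E)=O(E^{1/2-1/\alpha})$, whereas $R_E\ge E^{-1/\alpha}/C$. In items 2 and 3 we have
$\nu\le C\rho^{-2}$, so $A(E)=O(\log E^{-1})$, whereas $R_E/\log E^{-1}\to\infty$. In item 3 this
limit follows from Proposition \ref{last}, because
$\log_{(\ell+1)}(C\log E^{-1})=o(\log_{(\ell+1)}(E^{-1/2}))$ for every $C>0$.

Theorem \ref{T1} now gives $\log N_E(H^\pm)\sim n\,r(E,\max c^\pm)$. Insert Proposition
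\ref{last} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} and Corollary \ref{cor}]
Choose $\beta^\pm\in C^\infty(Y)$ with $\eps\le\pm(\beta^\pm-\beta)\le2\eps$. Put
$V^\pm=-c(y)(\rho-\beta^\pm(y))^{-\alpha}$ for $\rho\ge\rho_1$, and $V^\pm=\mp\sup|V|$ elsewhere.
Since $\min c>0$, we have $V^+\le V\le V^-$ when $\rho_1$ is large. By translation, for small $E$
the last zero for $V^\pm$ is
\[
r(E,c(y))+\beta^\pm(y)=F(E,c(y))+\beta^\pm(y)+o(1),
\]
uniformly in $y$. Condition (V2) holds as in the previous proof, so
\[
N_E(H^\pm)\sim\Gamma_n\int_Ye^{nF(E,c(y))}e^{n\beta^\pm(y)}\,dy .
\]
As $d\vol_{h_V}=e^{n\beta}dy$, letting $\eps\to0$ proves Theorem \ref{T4}.

Item 1 of the corollary is a special case. For $\alpha=1$ one has $T=c/E$ and
$\delta=(E/c^2)^{1/3}$, and $b_1,b_2,b_3$ are computed in \eqref{bj}. For item 2, observe that
$E^{1/\alpha}\partial_cF(E,c)$ converges locally uniformly in $c$ to a positive continuous
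function, namely $c^{1/\alpha-1}/\alpha$ or $z'(c)$. So the complement of any neighborhood of the
$y_j$ contributes an exponentially small fraction of the integral. Moreover
\[
F(E,c(y))-F(E,c_*)=(1+o(1))\,\partial_cF(E,c_*)\,(c(y)-c_*)\quad\text{as }(E,y)\to(0,y_j).
\]
Laplace's method gives the stated formula.
\end{proof}

\appendix

\section{The Proof of Proposition \ref{last}}\label{appA}

\emph{Item 1.} We use the Liouville transformation to Airy's equation; see
\cite[Chapter 11]{Ol}. The substitution $\rho=T(1+\delta t)$ turns the equation into $u''=U(t)u$,
where
\[
U(t)=\frac{1-(1+\delta t)^{-\alpha}}{\alpha\delta}
=t-\frac{\alpha+1}2\delta t^2+\frac{(\alpha+1)(\alpha+2)}6\delta^2t^3-\cdots .
\]
If $\varphi'>0$ and $\epsilon$ is a constant, then $w=(\varphi')^{-1/2}\Ai(\varphi+\epsilon)$
solves
\[
w''=\big(U_\varphi+\epsilon(\varphi')^2\big)w,\qquad
U_\varphi=\varphi(\varphi')^2-\frac{\varphi'''}{2\varphi'}+\frac34\Big(\frac{\varphi''}{\varphi'}\Big)^2 .
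\]
Take $\varphi=t+\sum_{j=1}^m\delta^j\varphi_j(t)$, and require $U_\varphi$ and $U$ to agree
through order $\delta^m$. At order $\delta^j$ this equates $\varphi_j+2t\varphi_j'$ to a
polynomial determined by $\varphi_1,\dots,\varphi_{j-1}$. There is a unique polynomial solution
$\varphi_j$, and it does not depend on $m$. Define the $b_j$ by solving
$t+\sum_{j\ge1}\delta^j\varphi_j(t)=-\fa$ with a formal series $t=\sum_{j\ge1}b_j\delta^{j-1}$.
The first two steps give
\[
\varphi_1=p_1t^2,\quad\varphi_2=p_2t^3+3(p_2-p_1^2),\qquad
p_1=-\frac{\alpha+1}{10},\quad7p_2+8p_1^2=\frac{(\alpha+1)(\alpha+2)}6,
\]
and hence
\begin{equation}\label{bj}
b_1=-\fa,\qquad b_2=-p_1\fa^2,\qquad b_3=(p_2-2p_1^2)\fa^3-3(p_2-p_1^2).
\end{equation}
For $\alpha=1$ we have $p_1=-\frac15$ and $p_2=\frac{17}{175}$, so $b_2=\fa^2/5$ and
$b_3=(3\fa^3-30)/175$. In that case the expansion is the classical one, due to Tricomi, for the
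largest zero of a Laguerre polynomial.

We now justify the expansion. Let $L=\log(1/\delta)$. On $[-3,L+1]$ we have
$U_\varphi=U+o(\delta^m)$, and $\varphi-t$ tends to zero with its derivatives. Let $w_\pm$
correspond to $\epsilon=\pm\delta^m$. Since the second zero of $\Ai$ is less than $-4$, the
function $w_\pm$ has exactly one zero $t_\pm$ in this interval, and
$t_\pm=\sum_{j=1}^mb_j\delta^{j-1}+O(\delta^m)$. On $(t_\pm,L+1]$ we have $w_\pm>0$ and
\[
\mp(-w_\pm''+Uw_\pm)\ge\tfrac12\delta^mw_\pm .
\]
Let $0\le\chi\le1$ be a translate of a fixed smooth cutoff, equal to $1$ for $t\le L$ and to $0$
for $t\ge L+1$. On $[L,L+1]$ the functions $w_\pm$ and $w_\pm'$ are
$O(\exp(-\frac12L^{3/2}))=O(\delta^\infty)$. Therefore
\[
\int_{t_+}^\infty\big(((\chi w_+)')^2+U(\chi w_+)^2\big)
\le-\tfrac12\delta^m\int_{t_+}^\infty(\chi w_+)^2+O(\delta^\infty)<0 .
\]
By (S1), the last zero is greater than $t_+$.

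Next consider $f=\chi w_-+\delta^{3m}>0$ on $[t_-+\delta^m,\infty)$. For $t\le1$ we have
$w_-\ge\delta^m/C$, so $-f''+Uf\ge\delta^{2m}/C-C\delta^{3m}>0$. For $t\ge1$ we have
$U\ge\frac12$, so $-f''+Uf\ge\frac12\delta^{3m}-O(\delta^\infty)>0$. For every real test function
$v$ on this half-line,
\[
\int\big((v')^2+Uv^2\big)=\int f^2\big((v/f)'\big)^2+\int\frac{-f''+Uf}f\,v^2\ge0 .
\]
By (S1), the last zero is at most $t_-+\delta^m$. This proves the expansion. Finally, $T\delta^j$
is comparable to $T^{1-j(2-\alpha)/3}$, which tends to zero when $j>3/(2-\alpha)$.

\medskip
\emph{Item 2.} The decaying solution is $u(\sqrt E\rho)$, where $u(t)=\sqrt t\,K_{i\mu(c)}(t)$
solves $u''=(1-ct^{-2})u$. This equation is oscillatory at $t=0$ because $c>\frac14$, so $u$ has
zeros. They are simple, and none lies in $[\sqrt c,\infty)$, where the coefficient is
nonnegative. Hence $z(c)<\sqrt c$, and $z$ is smooth by the implicit function theorem. With
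$\dot u=\partial_cu$ we have $(u'\dot u-u\dot u')'=t^{-2}u^2$, so
\[
z'(c)=-\frac{\dot u(z)}{u'(z)}=\frac1{u'(z)^2}\int_z^\infty t^{-2}u^2\,dt>0 .
\]

\medskip
\emph{Item 3.} The substitution $\rho=e^t$, $u=\rho^{1/2}w$ transforms
$\int((u')^2-\frac14\rho^{-2}u^2)\,d\rho$ into $\int(w')^2dt$. As in \cite{SW}, we iterate it.
After $\ell+1$ steps we have $t=\log_{(\ell+1)}\rho$, $u=G_\ell^{-1/4}w$ and, with $\mu=\mu(c)$,
\begin{equation}\label{iter}
\int\big((u')^2+(V_0+E)u^2\big)\,d\rho=\int\big((w')^2-\mu^2w^2+EG_\ell^{-1}w^2\big)\,dt
\end{equation}
for test functions supported where $\rho$ is large. Put $t_E=\log_{(\ell+1)}(E^{-1/2})$.

Let $\rho_E=E^{-1/2}(\log E^{-1})^{-2}$. For large $\rho$ we have
$G_\ell^{-1}\le\rho^2(\log\rho)^3$, so $EG_\ell^{-1}\to0$ uniformly for $\rho\le\rho_E$. Also
$t'_E:=\log_{(\ell+1)}\rho_E=t_E+o(1)$, because $\ell\ge1$. Fix $L>\pi/\mu$. For small $E$, the
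first Dirichlet eigenfunction of $[t'_E-L,t'_E]$ makes \eqref{iter} negative. By (S1),
$\log_{(\ell+1)}r(E,c)\ge t_E-L+o(1)$.

Now fix $0<L<\pi/\mu$. For $t\ge t_E$ we have $EG_\ell^{-1}\ge\Lambda^2$, where
$\Lambda=\frac12\log E^{-1}$. Consider $w''=(-\mu^2+\Lambda^2\mathbf 1_{t>t_E})w$. The solution
that vanishes at $t_E-L$ has no further zero as soon as
$\sqrt{\Lambda^2-\mu^2}>-\mu\cot(\mu L)$, and this holds for small $E$. By (S1), the form
\eqref{iter} is then nonnegative on $(t_E-L,\infty)$, so $\log_{(\ell+1)}r(E,c)\le t_E-L$. Let
$L\to\pi/\mu$ in both bounds. \qed

\section{The Proof of Lemma \ref{cells}}\label{appB}

We first show that every open convex set $S\subset\mathbb R^n$ of diameter at most $d_0$
satisfies
\begin{equation}\label{convex}
\big|\mcn_S^\bullet(\la)-w_n|S|\la^n\big|\le C(n,d_0)(1+\la)^{n-1}\log(2+\la),\qquad\bullet=D,N .
\end{equation}
The argument is Courant's \cite[Chapter VI]{CH}. By monotonicity we may assume $\la\ge1$. Let
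$j_*\ge0$ be the least integer with $\sqrt n\,2^{-j_*}\le\pi/\la$. Among the open dyadic cubes of
side $2^{-j}$, $0\le j\le j_*$, that are contained in $S$, select the maximal ones. By convexity,
$O(2^{j(n-1)})$ dyadic cubes of side $2^{-j}$ meet $\partial S$. So there are $O(2^{j(n-1)})$
selected cubes of side $2^{-j}$. The rest of $S$ consists of $O(\la^{n-1})$ convex sets of
diameter at most $\pi/\la$, whose total volume is $O(1/\la)$.

For a cube of side $l$, both counting functions equal $w_n(l\la)^n+O((1+l\la)^{n-1})$. On a
convex set of diameter $d$ the first nonzero Neumann eigenvalue is at least $\pi^2/d^2$
\cite{PW,Be}, so each remaining piece has at most one eigenvalue below $\la^2$. Bracketing gives
a total error of at most $C\sum_{j\le j_*}(2^j+\la)^{n-1}$, which proves \eqref{convex}.

Now fix a smooth triangulation of $Y$ \cite{Mu}. Its top dimensional simplices are the images of
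$\Sigma=\{0\le t_1\le\dots\le t_n\le1\}$ under finitely many smooth embeddings $\Psi_i$. Cut the
interior of $\Sigma$ by the cubical grid of mesh $1/M$. Each nonempty open piece $S$ is convex
and contains a translate of the interior of $M^{-1}\Sigma$. Let $\mcq_M$ consist of the sets
$Q=\Psi_i(S)$. The bounds on their number, diameters and volumes follow.

On $S$ the metric $\Psi_i^*h_0$ is within a factor $e^{\pm C/M}$ of its value at any one point of
$S$. Replacing it by that constant metric changes the volume and, by the min-max principle, every
Dirichlet and Neumann eigenvalue by a factor $e^{O(1/M)}$. With the constant metric, the dilate
of $S$ by $M$ is isometric to a Euclidean convex set of bounded diameter. Applying
\eqref{convex} to it at the frequencies $e^{\pm C/M}\la/M$ proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{AK} K. Akutagawa and H. Kumura, \emph{Geometric relative Hardy inequalities and the
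discrete spectrum of Schr\"odinger operators on manifolds}, Calc. Var. Partial Differential
Equations \textbf{48} (2013), 67--88.
\bibitem{Be} M. Bebendorf, \emph{A note on the Poincar\'e inequality for convex domains},
Z. Anal. Anwendungen \textbf{22} (2003), 751--756.
\bibitem{BDY} M. Braverman, X. Dai and J. Yan, \emph{The classical Weyl law for Schr\"odinger
operators on complete Riemannian manifolds}, arXiv:2605.07200 (2026).
\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. I,
Interscience, 1953.
\bibitem{GST} F. Gesztesy, B. Simon and G. Teschl, \emph{Zeros of the Wronskian and renormalized
oscillation theory}, Amer. J. Math. \textbf{118} (1996), 571--594.
\bibitem{Gr} C. R. Graham, \emph{Volume and area renormalizations for conformally compact
Einstein metrics}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{63} (2000), 31--42.
\bibitem{HM} A. Hassell and S. Marshall, \emph{Eigenvalues of Schr\"odinger operators with
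potential asymptotically homogeneous of degree $-2$}, Trans. Amer. Math. Soc. \textbf{360}
(2008), 4145--4167.
\bibitem{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math.
\textbf{121} (1968), 193--218.
\bibitem{Iv} V. Ivrii, \emph{100 years of Weyl's law}, Bull. Math. Sci. \textbf{6} (2016),
379--452.
\bibitem{KS} W. Kirsch and B. Simon, \emph{Corrections to the classical behavior of the number of
bound states of Schr\"odinger operators}, Ann. Physics \textbf{183} (1988), 122--130.
\bibitem{KT} H. Kr\"uger and G. Teschl, \emph{Relative oscillation theory for Sturm--Liouville
operators extended}, J. Funct. Anal. \textbf{254} (2008), 1702--1720.
\bibitem{Ma} R. Mazzeo, \emph{The Hodge cohomology of a conformally compact metric},
J. Differential Geom. \textbf{28} (1988), 309--339.
\bibitem{Mu} J. R. Munkres, \emph{Elementary Differential Topology}, Ann. of Math. Studies 54,
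Princeton University Press, 1966.
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{PW} L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex
domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of
Operators}, Academic Press, 1978.
\bibitem{Roz} G. V. Rozenblum, \emph{An asymptotic of the negative discrete spectrum of the
Schr\"odinger operator}, Math. Notes \textbf{21} (1977), 222--227.
\bibitem{SW} A. S\'a Barreto and Y. Wang, \emph{The distribution of negative eigenvalues of
Schr\"odinger operators on asymptotically hyperbolic manifolds}, J. Spectr. Theory \textbf{15}
(2025), 679--727; arXiv:2501.12606.
\bibitem{SS} A. V. Sobolev and M. Solomyak, \emph{Schr\"odinger operators on homogeneous metric
trees: spectrum in gaps}, Rev. Math. Phys. \textbf{14} (2002), 421--467.
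\end{thebibliography}
\end{document}
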